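\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\End}{{\rm End}}
\newcommand{\dn}{\Downarrow}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{note}[thm]{Note}

\begin{document}

\title{\bf Three commuting operators that determine\\ a tridiagonal pair}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A,A^*$ be a tridiagonal pair of diameter $d\geq 1$ over an arbitrary field. Bockting-Conrad attached to this pair two commuting operators $\Delta,\Psi$, and expressed $\Delta^{\pm1}$ as polynomials in $\Psi$ under a restriction on the base $\beta$. We determine $\Delta^{\pm1}$ in all the remaining cases, and show that her restriction is necessary for $\Delta$ to be a polynomial in $\Psi$. For every tridiagonal pair, we show that $\Delta,\Psi$ generate an algebra of dimension $d+1$, which is the center of the algebra spanned by the operators that lower both split decompositions by the same amount. We then construct a third operator $\Gamma$ that lowers both split decompositions and commutes with $\Delta$ and $\Psi$. Given the eigenvalues of $A$ and $A^*$, the similarity class of $\Delta,\Psi$ records only the dimensions of the eigenspaces, whereas that of $\Delta,\Psi,\Gamma$ determines $A,A^*$ up to isomorphism. As applications, we compute the commutator of $\Psi$ with the lowering map, and we obtain explicit families of tridiagonal pairs that share the same $A,\Delta,\Psi$.
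\end{abstract}

\section{Introduction}

All vector spaces below are over a fixed field $\K$, on which we place no restriction. Our subject is the following object.

\begin{definition}\cite[Definition 1.1]{ITT}\label{def:tdp}
Let $V$ be a nonzero finite-dimensional vector space. Maps $A,A^*\in\End(V)$ form a {\it tridiagonal pair} (or {\it TD pair}) if the following hold.
\begin{enumerate}
\item[(i)] Both maps are diagonalizable.
\item[(ii)] The eigenspaces of $A$ can be listed as $V_0,\ldots,V_d$ so that $A^*V_j\subseteq V_{j-1}+V_j+V_{j+1}$ for all $j$.
\item[(iii)] The eigenspaces of $A^*$ can be listed as $V^*_0,\ldots,V^*_{d^*}$ so that $AV^*_j\subseteq V^*_{j-1}+V^*_j+V^*_{j+1}$ for all $j$.
\item[(iv)] The only subspaces invariant under both maps are $0$ and $V$.
\end{enumerate}
Here and later, a subspace whose index is out of range is zero.
\end{definition}

One always has $d=d^*$ \cite[Lemma 4.5]{ITT}. This integer is the {\it diameter}, and we take it to be positive. Write $\theta_j$, $\theta_j^*$ for the eigenvalues belonging to $V_j$, $V_j^*$. The {\it first} and {\it second split decompositions} of $V$ consist of the subspaces
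\begin{align*}
U_j&=(V_0^*+\cdots+V_j^*)\cap(V_j+\cdots+V_d),\\
U_j^\dn&=(V_0^*+\cdots+V_j^*)\cap(V_0+\cdots+V_{d-j}).
\end{align*}

Here is the background to our results. In \cite{BC1} Bockting-Conrad introduced a map $\Delta$ that sends $U_j$ onto $U_j^\dn$, and a map $\Psi$ that sends $U_j$ into $U_{j-1}$ and $U_j^\dn$ into $U_{j-1}^\dn$. She proved that they commute \cite[Theorem 15.1]{BC1}. For $0\leq h\leq d$ put
\[
\vartheta_h=\sum_{k=0}^{h-1}\frac{\theta_k-\theta_{d-k}}{\theta_0-\theta_d},\qquad
\tau_h=\prod_{k=0}^{h-1}(x-\theta_k),\qquad
\eta_h=\prod_{k=0}^{h-1}(x-\theta_{d-k}).
\]
She also proved \cite[Theorem 17.1]{BC1} that if $\vartheta_1\cdots\vartheta_d\neq0$ then
\begin{equation}\label{eq:BC}
\Delta=\sum_{h=0}^d\frac{\eta_h(\theta_0)}{\vartheta_1\cdots\vartheta_h}\Psi^h,\qquad\qquad
\Delta^{-1}=\sum_{h=0}^d\frac{\tau_h(\theta_d)}{\vartheta_1\cdots\vartheta_h}\Psi^h.
\end{equation}
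The hypothesis fails exactly when $d\geq3$ is odd and the base $\beta$ equals $-2$ in $\K$. We call this case {\it exceptional}. It includes the Leonard pairs of Bannai--Ito type with odd $d\geq3$, and the orphan Leonard pairs in characteristic two \cite[Section 5]{TerPA}.

Most later work on $\Delta,\Psi$ concerns the $q$-Racah case. There $\Psi$ has been related to $U_q(\mathfrak{sl}_2)$ \cite{BC2}, to $L$-operators \cite{TerL}, and to the $q$-tetrahedron algebra \cite{TerTet}, and the sums (\ref{eq:BC}) have been factored into $q$-exponentials \cite{BC3}. Results for the Racah case were announced in \cite{BC4}. Terwilliger \cite{TerDL} extended (\ref{eq:BC}) to a more general setting of polynomials, again assuming that the $\vartheta_h$ are nonzero. The exceptional case lies outside the hypotheses of all these works.

We have two main results, and together they cover every TD pair. The first one completes (\ref{eq:BC}). In the exceptional case we find a map $\Omega$ that lowers both split decompositions by two steps and satisfies
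\begin{align*}
&\Psi^2=0,\qquad\qquad \Psi\Omega=\Omega\Psi,\\
&\Delta^{\pm1}=(I+\Omega)^{\pm\kappa-1}\bigl(I+\Omega\pm(\theta_0-\theta_d)\Psi\bigr),
\qquad\qquad \kappa=\frac{\theta_0-\theta_d}{\theta_2-\theta_0}.
\end{align*}
Using this we show that, in all cases, the algebra $\D$ generated by $\Delta,\Psi$ has dimension $d+1$. It is the center of the algebra spanned by the maps that lower both split decompositions by the same number of steps. Moreover $\Delta$ is a polynomial in $\Psi$ if and only if the pair is not exceptional. See Theorems \ref{thm:exc}, \ref{thm:center} and Corollary \ref{cor:sharp}.

The second main result strengthens the commutativity theorem. We construct a map $\Gamma$ such that
\[
\Gamma U_j\subseteq U_{j-1},\qquad \Gamma U_j^\dn\subseteq U_{j-1}^\dn,\qquad
\Gamma\Delta=\Delta\Gamma,\qquad \Gamma\Psi=\Psi\Gamma.
\]
It lies outside $\D$ unless $A,A^*$ is a Leonard pair. Once the $\theta_j,\theta_j^*$ are given, the similarity class of $\Delta,\Psi$ records only the dimensions of the $V_j$. We show that the similarity class of $\Delta,\Psi,\Gamma$ determines $A,A^*$ up to isomorphism. See Theorems \ref{thm:Gamma} and \ref{thm:complete}. A complete invariant of a different kind, the parameter array, is known over algebraically closed fields \cite{NT}.

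We give two applications. In Section \ref{sec:L} we compute $L\Psi-\Psi L$ for the lowering map $L$, which answers \cite[Problem 18.1]{BC1}, and we give a relation between $L$ and $\Psi$ as requested in \cite[Problem 18.2]{BC1}. In Section \ref{sec:deform} we use that relation to change the eigenvalues of $A^*$ while keeping $A,\Delta,\Psi$ fixed. This extends the linear perturbations of Karan \cite{Karan} from $q$-Serre type to other types, including $q$-Racah. The last section lists some questions that we leave open.

\section{Preliminaries}

This section collects the known facts that we use. A {\it TD system} is a TD pair together with a choice of the orderings in Definition \ref{def:tdp}(ii),(iii). From now on $\Phi$ is a fixed TD system on $V$, with the notation of the Introduction. Reversing the ordering of the $V_j$ gives a TD system $\Phi^\dn$. We write $[X,Y]=XY-YX$. We call $X\in\End(V)$ {\it $A$-tridiagonal} if $XV_j\subseteq V_{j-1}+V_j+V_{j+1}$ for all $j$.

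By \cite[Theorem 4.6]{ITT}, the space $V$ is the direct sum of the $U_j$ and also of the $U_j^\dn$, and
\begin{gather}
U_0+\cdots+U_j=V_0^*+\cdots+V_j^*=U_0^\dn+\cdots+U_j^\dn,\label{eq:flag1}\\
U_j+\cdots+U_d=V_j+\cdots+V_d,\qquad U_j^\dn+\cdots+U_d^\dn=V_0+\cdots+V_{d-j}.\label{eq:flag2}
\end{gather}
The sequence $\rho_j=\dim U_j=\dim V_j$ is the {\it shape} of $\Phi$. If every $\rho_j=1$, one speaks of a {\it Leonard pair} and a {\it Leonard system}.

Let $F_j$, $F_j^\dn$ be the projections onto $U_j$, $U_j^\dn$ given by the two decompositions. For an integer $h$, we say that $X\in\End(V)$ has {\it degree $h$} if $XU_j\subseteq U_{j-h}$ for all $j$. Thus lowering maps have positive degree. Any $X$ is the sum of its {\it components} $\sum_jF_{j-h}XF_j$, one for each degree $h$. The {\it raising} and {\it lowering maps}
\[
R=A-\sum_{j=0}^d\theta_jF_j,\qquad\qquad L=A^*-\sum_{j=0}^d\theta_j^*F_j
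\]
have degrees $-1$ and $1$ \cite[Corollary 6.3]{ITT}.

\begin{lemma}{\rm\cite[Lemma 6.5]{ITT}}\label{lem:inj}
Let $0\leq i\leq j\leq d$. The map $R^{j-i}:U_i\to U_j$ is injective if $i+j\leq d$. The map $L^{j-i}:U_j\to U_i$ is injective if $i+j\geq d$.
\end{lemma}

For $0\leq i\leq d/2$ put $K_i=U_i\cap U_i^\dn$, so that $K_0=U_0$. For $0\neq v\in K_i$, the vectors
\[
v_j=R^{j-i}v\in U_j\qquad\qquad(i\leq j\leq d-i)
\]
will be called a {\it string with endpoint $i$}. The next lemma is Nomura's refinement of the split decomposition.

\begin{lemma}{\rm\cite{Nom}, \cite[Sections 6, 7]{BC1}}\label{lem:strings}
Each string with endpoint $i$ satisfies $Rv_{d-i}=0$. If a basis is chosen for each $K_i$, then the strings that start at these basis vectors together form a basis of $V$. Moreover $\dim K_i=\rho_i-\rho_{i-1}$.
\end{lemma}

The maps $\Delta,\Psi$ are defined in \cite[Definition 9.1, Lemma 11.1]{BC1} by
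\[
\Delta=\sum_{j=0}^dF_j^\dn F_j,\qquad\qquad \Psi v_i=0,\qquad \Psi v_j=(\vartheta_j-\vartheta_i)v_{j-1}\quad(i<j\leq d-i),
\]
for every string with endpoint $i$.

\begin{lemma}{\rm\cite[Sections 9--11]{BC1}}\label{lem:Delta}
The following hold.
\begin{enumerate}
\item[\rm(i)] $\Delta U_j=U_j^\dn$ for all $j$, and each of $\Delta^{\pm1}-I$ is a sum of maps of positive degree.
\item[\rm(ii)] The component of $\Delta$ of degree $1$ is $(\theta_0-\theta_d)\Psi$.
\item[\rm(iii)] $\Delta^{-1}A\Delta=R+\sum_j\theta_{d-j}F_j$.
\item[\rm(iv)] $\Delta v_j=\prod_{k=i}^{j-1}(A-\theta_{d-k}I)\,v_i$ for every string with endpoint $i$.
\end{enumerate}
\end{lemma}

In particular, the span of a string is invariant under $A$, $\Delta$ and all $F_j$.

If $d\geq3$, then by \cite[Theorem 11.1]{ITT} there is a unique $\beta\in\K$, called the {\it base}, such that $\{\theta_j\}$ and $\{\theta_j^*\}$ both satisfy
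\begin{equation}\label{eq:rec}
f_{j-2}-(\beta+1)f_{j-1}+(\beta+1)f_j-f_{j+1}=0.
\end{equation}
A sequence $\{f_j\}$ is {\it recurrent} if (\ref{eq:rec}) holds whenever its four terms are defined. This is no condition on a sequence with at most three terms.

\begin{definition}
We call $\Phi$ {\it exceptional} if $d\geq3$ is odd and $\beta=-2$. In characteristic two the last equation means $\beta=0$.
\end{definition}

If $\Phi$ is not exceptional, then $\vartheta_1\cdots\vartheta_d\neq0$ and (\ref{eq:BC}) holds \cite[Section 13, Theorem 17.1]{BC1}.

\section{The algebra $\Z$}

Our first task is to describe the maps that lower both split decompositions of $\Phi$.

\begin{definition}
For an integer $h$, let $\Z_h$ consist of the $X\in\End(V)$ such that $XU_j\subseteq U_{j-h}$ and $XU_j^\dn\subseteq U_{j-h}^\dn$ for all $j$. Put $\Z=\sum_h\Z_h$. This is a subalgebra of $\End(V)$.
\end{definition}

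For $h=1$, the equivalence of (i) and (ii) below has a counterpart for polynomials in \cite[Proposition 5.1]{TerDL}, and the argument for (i)$\Rightarrow$(iv) is that of \cite[Corollary 15.4]{BC1}.

\begin{lemma}\label{lem:Z}
For $X\in\End(V)$ of degree $h$, the following are equivalent.
\begin{enumerate}
\item[\rm(i)] $X\in\Z_h$.
\item[\rm(ii)] $X$ commutes with $\Delta$.
\item[\rm(iii)] $X$ commutes with every component of $\Delta$.
\item[\rm(iv)] $XV_j\subseteq\sum_{|k-j|\leq h}V_k$ for all $j$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma \ref{lem:Delta}(i), condition (i) says that $\Delta^{-1}X\Delta$ has degree $h$. By the same lemma, the component of $\Delta^{-1}X\Delta$ of degree $h$ is $X$. So (i) and (ii) are equivalent. Taking components of $[X,\Delta]$ shows that (ii) and (iii) are equivalent.

Assume (i). The two equations in (\ref{eq:flag2}) give $XV_j\subseteq\sum_{k\geq j-h}V_k$ and $XV_j\subseteq\sum_{k\leq j+h}V_k$, whence (iv). Assume (iv). Then (\ref{eq:flag2}) gives $XU_j^\dn\subseteq\sum_{k\geq j-h}U_k^\dn$. Since $X$ has degree $h$, (\ref{eq:flag1}) gives $XU_j^\dn\subseteq\sum_{k\leq j-h}U_k^\dn$. Thus (i) holds.
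\end{proof}

By (iv) we have $\Z_h=0$ for $h<0$, and $\Z_1$ consists of the $A$-tridiagonal maps of degree $1$.

\section{The linear transformations $\Psi_h$}

The quotient $\Psi^h/(\vartheta_1\cdots\vartheta_h)$ in (\ref{eq:BC}) is not always defined. In this section we introduce a substitute that exists for every $\Phi$. Observe that $\eta_h(\theta_0)\neq0$ for $0\leq h\leq d$.

\begin{definition}
For $0\leq h\leq d$, let $\Psi_h$ be the component of $\Delta$ of degree $h$, divided by $\eta_h(\theta_0)$.
\end{definition}

Thus $\Psi_0=I$, $\Psi_1=\Psi$, and
\begin{equation}\label{eq:DeltaSum}
\Delta=\sum_{h=0}^d\eta_h(\theta_0)\Psi_h.
\end{equation}
If $\Phi$ is not exceptional, then (\ref{eq:BC}) gives
\begin{equation}\label{eq:power}
\Psi^h=\vartheta_1\cdots\vartheta_h\Psi_h\qquad\qquad(0\leq h\leq d).
\end{equation}
To multiply the $\Psi_h$ in general we use their commutators with $R$. The next two lemmas extend the description of $\Psi$ in \cite[Lemma 11.5]{BC1} and \cite[Lemma 5.7]{BC2}.

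\begin{lemma}\label{lem:comm}
For $0\leq h\leq d-1$ and $h\leq j\leq d$,
\[
[\Psi_{h+1},R]=\frac{\theta_{j-h}-\theta_{d-j}}{\theta_0-\theta_{d-h}}\,\Psi_h\qquad\text{on }U_j.
\]
\end{lemma}
\begin{proof}
Put $\Delta_h=\eta_h(\theta_0)\Psi_h$. By Lemma \ref{lem:Delta}(iii),
\[
\Bigl(R+\sum_k\theta_kF_k\Bigr)\Delta=\Delta\Bigl(R+\sum_k\theta_{d-k}F_k\Bigr).
\]
On $U_j$, the components of degree $h$ give $R\Delta_{h+1}+\theta_{j-h}\Delta_h=\Delta_{h+1}R+\theta_{d-j}\Delta_h$. Divide by $\eta_{h+1}(\theta_0)=\eta_h(\theta_0)(\theta_0-\theta_{d-h})$.
\end{proof}

\begin{lemma}\label{lem:unique}
A map of positive degree that commutes with $R$ is zero.
\end{lemma}
\begin{proof}
Let $X$ be such a map, of degree $h$, and let $v\in K_i$. Then $Xv\in U_{i-h}$ and $R^{d-2i+1}Xv=XR^{d-2i+1}v=0$. By Lemma \ref{lem:inj} the map $R^{d-2i+1}$ is injective on $U_{i-h}$, so $Xv=0$. Hence $X$ vanishes on every string, and $X=0$ by Lemma \ref{lem:strings}.
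\end{proof}

\begin{lemma}\label{lem:free}
The span of any string is invariant under each $\Psi_h$. For a string with endpoint $0$ we have $\Psi_hv_d=v_{d-h}$ for $0\leq h\leq d$.
\end{lemma}
\begin{proof}
The first assertion holds because the span is invariant under $\Delta$ and the $F_j$. It implies $\Psi_hv_d\in\K v_{d-h}$. Lemma \ref{lem:comm} with $j=d$ gives $R\Psi_{h+1}v_d=\Psi_hv_d$. Now use induction on $h$.
\end{proof}

\section{The exceptional case}

In this section $\Phi$ is exceptional. We will obtain closed formulas for $\Delta^{\pm1}$. Write $d=2n+1$ and put
\[
\delta=\theta_2-\theta_0,\qquad\qquad\kappa=\frac{\theta_0-\theta_d}{\delta},\qquad\qquad\Omega=-n\delta^2\Psi_2.
\]
With $\beta=-2$, equation (\ref{eq:rec}) reads $\theta_{j+1}-\theta_{j-1}=-(\theta_j-\theta_{j-2})$. Therefore
\begin{equation}\label{eq:step}
\theta_{j+2k}-\theta_j=(-1)^jk\delta
\end{equation}
whenever both indices are in range. The $\theta_j$ are distinct, so $1,2,\ldots,n$ are nonzero in $\K$. From (\ref{eq:step}) we also get
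\begin{equation}\label{eq:factors}
\theta_0-\theta_{d-2m}=(\kappa-m)\delta,\qquad\theta_0-\theta_{d-2m-1}=-(n-m)\delta\qquad(0\leq m\leq n),
\end{equation}
as well as $\vartheta_2=0$.

\begin{lemma}\label{lem:exccomm}
For all $j$ the following hold on $U_j$:
\begin{align*}
[\Psi_{2m+1},R]&=(-1)^j\Psi_{2m}&&(0\leq m\leq n),\\
[\Psi_{2m},R]&=(-1)^j\frac{j-n-m}{n-m+1}\Psi_{2m-1}&&(1\leq m\leq n).
\end{align*}
\end{lemma}
\begin{proof}
If $j$ is less than the degree of the two sides, then both vanish on $U_j$. Otherwise we evaluate the fraction in Lemma \ref{lem:comm}. By (\ref{eq:step}), for even $j$ we have $\theta_{j-2m}-\theta_0=\theta_{d-j}-\theta_{d-2m}$, and for odd $j$ we have $\theta_{j-2m}-\theta_{d-2m}=\theta_{d-j}-\theta_0$. This gives the first equation. For the second, the numerator is $(-1)^{j+1}(j-n-m)\delta$ and the denominator is $-(n-m+1)\delta$.
\end{proof}

\begin{lemma}\label{lem:excprod}
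We have $\Psi^2=0$, $\Psi\Omega=\Omega\Psi$ and $\Omega^{n+1}=0$. For $0\leq m\leq n$,
\[
\Omega^m=c_m\Psi_{2m},\qquad\qquad\Psi\Omega^m=c_m\Psi_{2m+1},
\]
where $c_m=(-\delta^2)^m\,m!\,n(n-1)\cdots(n-m+1)\neq0$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:unique}, two maps of the same positive degree are equal if they have the same commutator with $R$. All commutators below are evaluated on $U_j$. By Lemma \ref{lem:exccomm},
\[
[\Psi,R]=(-1)^jI,\qquad\qquad[\Omega,R]=-\delta^2(-1)^j(j-n-1)\Psi.
\]
Hence $[\Psi^2,R]=\bigl((-1)^j+(-1)^{j-1}\bigr)\Psi=0$, so $\Psi^2=0$. It follows that $[\Psi\Omega,R]$ and $[\Omega\Psi,R]$ both equal $(-1)^j\Omega$, so $\Psi\Omega=\Omega\Psi$. The map $\Omega^{n+1}$ has degree $d+1$, so it is zero.

We prove the last two equations by induction on $m$. They are clear for $m=0$. For $1\leq m\leq n$,
\begin{align*}
[\Omega^m,R]&=-\delta^2(-1)^j\sum_{k=0}^{m-1}(j-2k-n-1)\,\Psi\Omega^{m-1}\\
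&=-\delta^2(-1)^jm(j-n-m)\,c_{m-1}\Psi_{2m-1}\ =\ c_m[\Psi_{2m},R].
\end{align*}
So $\Omega^m=c_m\Psi_{2m}$. Since $\Psi^2=0$, we then get $[\Psi\Omega^m,R]=(-1)^j\Omega^m=c_m[\Psi_{2m+1},R]$. So $\Psi\Omega^m=c_m\Psi_{2m+1}$.
\end{proof}

For $a\in\K$ define
\[
(I+\Omega)^a=\sum_{m=0}^n\binom{a}{m}\Omega^m,\qquad\qquad\binom am=\frac{a(a-1)\cdots(a-m+1)}{m!}.
\]
This makes sense because $n!\neq0$ in $\K$. The Vandermonde identity gives $(I+\Omega)^a(I+\Omega)^{a'}=(I+\Omega)^{a+a'}$.

\begin{thm}\label{thm:exc}
If $\Phi$ is exceptional, then
\begin{align*}
\Delta&=(I+\Omega)^{\kappa-1}\bigl(I+\Omega+(\theta_0-\theta_d)\Psi\bigr),\\
\Delta^{-1}&=(I+\Omega)^{-\kappa-1}\bigl(I+\Omega-(\theta_0-\theta_d)\Psi\bigr).
\end{align*}
\end{thm}
\begin{proof}
By (\ref{eq:factors}), for $0\leq m\leq n$,
\[
\eta_{2m}(\theta_0)=c_m\binom\kappa m,\qquad
\eta_{2m+1}(\theta_0)=c_m\binom\kappa m(\kappa-m)\delta=c_m(\theta_0-\theta_d)\binom{\kappa-1}m.
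\]
By this and Lemma \ref{lem:excprod}, equation (\ref{eq:DeltaSum}) becomes
\[
\Delta=(I+\Omega)^\kappa+(\theta_0-\theta_d)\Psi(I+\Omega)^{\kappa-1}.
\]
This is the first formula. Since $\Psi^2=0$, the product of the two right-hand sides in the theorem is $I$.
\end{proof}

\section{The maps $\Delta,\Psi$ generate the center of $\Z$}

We return to an arbitrary TD system $\Phi$. Let $\D$ be the subalgebra of $\End(V)$ generated by $\Delta$ and $\Psi$.

\begin{thm}\label{thm:center}
The following hold for every TD system.
\begin{enumerate}
\item[\rm(i)] $\Psi_0,\Psi_1,\ldots,\Psi_d$ is a basis of $\D$.
\item[\rm(ii)] If $\Phi$ is not exceptional, then $x\mapsto\Psi$ gives an isomorphism $\K[x]/(x^{d+1})\to\D$. If $\Phi$ is exceptional, then $x\mapsto\Psi$, $y\mapsto\Omega$ gives an isomorphism $\K[x,y]/(x^2,y^{n+1})\to\D$.
\item[\rm(iii)] Each of $\D,\Z$ is the centralizer of the other in $\End(V)$. In particular $\D$ is the center of $\Z$, and $\Psi_h\in\Z_h$ for $0\leq h\leq d$.
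\end{enumerate}
\end{thm}
\begin{proof}
(i), (ii) The $\Psi_h$ are linearly independent by Lemma \ref{lem:free}. Their span $\D'$ contains $\Delta$ and $\Psi$. If $\Phi$ is not exceptional, both assertions now follow from (\ref{eq:power}) and $\Psi^{d+1}=0$.

Let $\Phi$ be exceptional. By Lemma \ref{lem:excprod}, $\D'$ is an algebra isomorphic to $\K[x,y]/(x^2,y^{n+1})$ in the stated way. Let $\mathfrak m$ be its ideal generated by $\Psi,\Omega$. By Theorem \ref{thm:exc},
\[
\Delta-I\equiv(\theta_0-\theta_d)\Psi+\kappa\Omega\pmod{\mathfrak m^2}.
\]
As $\kappa\neq0$, the elements $\Psi$ and $\Delta-I$ span $\mathfrak m/\mathfrak m^2$. Since $\mathfrak m$ is nilpotent, they generate $\D'$. So $\D=\D'$.

(iii) A map commutes with all the $\Psi_h$ if and only if each of its components does. So $\Z$ is the centralizer of $\D$, by (i) and Lemma \ref{lem:Z}. As $\D$ is commutative, $\D\subseteq\Z$.

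It remains to show that any $X$ centralizing $\Z$ lies in $\D$. We use the standard argument for a module with a free direct summand. Fix a basis of strings as in Lemma \ref{lem:strings}, and in it a string $v_0,\ldots,v_d$ with endpoint $0$. By Lemma \ref{lem:free} each string spans a $\D$-submodule, and the chosen string spans a free module with generator $v_d$. So for each $w\in V$ there is a $\D$-module endomorphism $Z_w$ of $V$ that sends $v_d$ to $w$ and kills the other strings. We have $Z_w\in\Z$. Now $Xv_d=Z_{v_d}Xv_d\in\D v_d$, say $Xv_d=Dv_d$ with $D\in\D$. For all $w\in V$,
\[
Xw=XZ_wv_d=Z_wXv_d=Z_wDv_d=Dw.
\]
Hence $X=D$.
\end{proof}

\begin{cor}\label{cor:sharp}
The following are equivalent: {\rm(i)} $\Phi$ is not exceptional; {\rm(ii)} $\Delta$ is a polynomial in $\Psi$; {\rm(iii)} $\Psi$ is a polynomial in $\Delta$; {\rm(iv)} the algebra $\D$ is generated by one element.
\end{cor}
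\begin{proof}
Assume (i). Then (\ref{eq:BC}) gives (ii), and shows that $\Delta-I\equiv(\theta_0-\theta_d)\Psi$ modulo $\Psi^2\D$. So $\Delta-I$ generates $\D$, and (iii) holds. Each of (ii), (iii) implies (iv). If $\Phi$ is exceptional, then $\mathfrak m/\mathfrak m^2$ has dimension $2$, so (iv) fails.
\end{proof}

\begin{note}
Problem 18.3 of \cite{BC1} asks for $\Psi$ as a polynomial in $\Delta-I$. In the exceptional case there is no such polynomial. In the other cases one is obtained by reverting the first series in (\ref{eq:BC}).
\end{note}

\section{The linear transformation $\Gamma$}

The action of $\Delta,\Psi$ on a string depends only on the $\theta_j$ and the endpoint. In this section we construct an element of $\Z_1$ that retains more information about $A^*$. We do this by subtracting from $A^*$ a map that acts on each string separately. We need the existence part of Terwilliger's classification of Leonard systems.

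\begin{lemma}{\rm\cite[Theorem 1.9]{Ter01}}\label{lem:LS}
Let $e\geq1$. Over any field, let $\{a_k\}_{k=0}^e$ and $\{a_k^*\}_{k=0}^e$ be sequences, each with distinct terms, that satisfy {\rm(\ref{eq:rec})} for the same $\beta$. Let $t$ be a scalar. For $1\leq k\leq e$ put $s_k=\sum_{l=0}^{k-1}(a_l-a_{e-l})/(a_0-a_e)$ and
\[
\varphi_k=ts_k+(a_k^*-a_0^*)(a_{k-1}-a_e),\qquad
\phi_k=\varphi_1s_k+(a_k^*-a_0^*)(a_{e-k+1}-a_0).
\]
Assume that all $\varphi_k,\phi_k$ are nonzero. Then on a space with basis $u_0,\ldots,u_e$, the maps
\[
u_k\mapsto a_ku_k+u_{k+1},\qquad u_k\mapsto a_k^*u_k+\varphi_ku_{k-1}\qquad(u_{-1}=u_{e+1}=0)
\]
form a Leonard system, with the eigenvalues in the given order.
\end{lemma}

\begin{definition}
Call a sequence $\sigma=\{\sigma_j\}_{j=0}^d$ in $\K$ {\it admissible} if it is recurrent and its terms are distinct. For such $\sigma$, let $B_\sigma\in\End(V)$ act on each string with endpoint $i$ by $B_\sigma v_i=\sigma_iv_i$ and
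\[
B_\sigma v_j=\sigma_jv_j+(\sigma_j-\sigma_i)(\theta_{j-1}-\theta_{d-i})v_{j-1}\qquad\qquad(i<j\leq d-i).
\]
\end{definition}

These formulas are linear in $v_i\in K_i$, so $B_\sigma$ is well defined by Lemma \ref{lem:strings}. It is diagonalizable with eigenvalues $\sigma_0,\ldots,\sigma_d$.

\begin{lemma}\label{lem:B}
For admissible $\sigma$, the maps $A,B_\sigma$ satisfy conditions {\rm(i)--(iii)} of Definition \ref{def:tdp}, with eigenvalues ordered as $\{\theta_j\}$ and $\{\sigma_j\}$.
\end{lemma}
\begin{proof}
It suffices to work on the span of one string, with endpoint $i$. We may assume $e=d-2i\geq1$. Let $t$ be an indeterminate. Apply Lemma \ref{lem:LS} over $\K(t)$ with $a_k=\theta_{i+k}$, $a_k^*=\sigma_{i+k}$, $u_k=v_{i+k}$. If $s_k\neq0$ then $\varphi_k,\phi_k$ have degree one in $t$. If $s_k=0$ then they are nonzero constants. So we obtain a Leonard pair $A,B(t)$.

The entries of $B(t)$ lie in $\K[t]$, and its eigenvalues are distinct elements of $\K$. Hence the projections onto its eigenspaces have entries in $\K[t]$. The tridiagonality conditions say that certain products of $A$, $B(t)$ and their eigenspace projections vanish. These are polynomial identities in $t$, so they hold at $t=0$. Finally $B(0)=B_\sigma$.
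\end{proof}

\begin{definition}
Put $\Gamma=A^*-B_{\theta^*}$, where $\theta^*=\{\theta_j^*\}_{j=0}^d$.
\end{definition}

\begin{thm}\label{thm:Gamma}
For every TD system, $\Gamma U_j\subseteq U_{j-1}$ and $\Gamma U_j^\dn\subseteq U_{j-1}^\dn$ for all $j$. The operators $\Delta,\Psi,\Gamma$ mutually commute. Moreover $\Gamma\in\D$ if and only if $\Phi$ is a Leonard system.
\end{thm}
\begin{proof}
Each of $A^*$, $B_{\theta^*}$ is $\sum_j\theta_j^*F_j$ plus a map of degree $1$. So $\Gamma$ has degree $1$. By Lemma \ref{lem:B}, $\Gamma$ is $A$-tridiagonal. Hence $\Gamma\in\Z_1$ by Lemma \ref{lem:Z}, and the three maps commute by Theorem \ref{thm:center}(iii).

If $\Phi$ is a Leonard system, then $V$ is a free $\D$-module of rank one by Lemma \ref{lem:free}. So $\Z=\D$ and $\Gamma\in\D$. Conversely let $\Gamma\in\D$. Then $\Gamma\in\K\Psi$ by Theorem \ref{thm:center}(i). So the span of a string with endpoint $0$ is invariant under $A$ and $A^*=B_{\theta^*}+\Gamma$. This span must be $V$, and $\dim V=d+1$.
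\end{proof}

\section{The maps $\Delta,\Psi,\Gamma$ determine $\Phi$}

We now compare $\Phi$ with a second TD system $\Phi'$ on a space $V'$. Objects attached to $\Phi'$ carry a prime. A linear map $S:V\to V'$ {\it intertwines} $X$ if $SX=X'S$. An {\it isomorphism} from $\Phi$ to $\Phi'$ is a linear bijection that intertwines $A,A^*$ and respects the orderings of the eigenspaces.

\begin{thm}\label{thm:complete}
Assume that $\Phi,\Phi'$ have the same sequences $\{\theta_j\}$ and $\{\theta_j^*\}$.
\begin{enumerate}
\item[\rm(i)] Some linear bijection $V\to V'$ intertwines $\Delta,\Psi$ if and only if $\Phi,\Phi'$ have the same shape.
\item[\rm(ii)] Some linear bijection $V\to V'$ intertwines $\Delta,\Psi,\Gamma$ if and only if $\Phi,\Phi'$ are isomorphic.
\end{enumerate}
\end{thm}
\begin{proof}
Let $S:V\to V'$ be any linear map that intertwines $\Delta,\Psi$, and put $S_h=\sum_jF'_{j-h}SF_j$. We claim that $S_h=0$ for $h<0$, and that $S_0$ intertwines $A$ and $B_{\theta^*}$.

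By (\ref{eq:DeltaSum}), (\ref{eq:power}) and Lemma \ref{lem:excprod}, the multiplication table of the basis $\{\Psi_k\}$ of $\D$ and the coordinates of $\Delta$ depend only on $\{\theta_j\}$. So $\Psi_k$ is a polynomial in $\Delta,\Psi$, and $\Psi_k'$ is the same polynomial in $\Delta',\Psi'$. Thus $S$ intertwines each $\Psi_k$. Taking components, $S_h$ intertwines each $\Psi_k$, and hence $\Delta$. Therefore $S_h$ sends $U_j$ into $U'_{j-h}$ and $U_j^\dn$ into $U'^{\,\dn}_{j-h}$. As in Lemma \ref{lem:Z}, equation (\ref{eq:flag2}) now gives $S_hV_j\subseteq\sum_{|k-j|\leq h}V_k'$. So $S_h=0$ for $h<0$, and $S_0$ intertwines $A$. Since $S_0$ intertwines the $F_j$, it intertwines $R$. It also sends $K_i$ into $K_i'$. Hence it intertwines $B_{\theta^*}$, and the claim is proved.

If $S$ is bijective, the claim also applies to $S^{-1}$. Taking the components of degree $0$ in $S^{-1}S=I$ and $SS^{-1}=I$, we find that $S_0$ is bijective.

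(i) If the bijection $S$ exists, then $S_0U_j=U_j'$ and the shapes agree. Conversely, if the shapes agree then $\dim K_i=\dim K_i'$ for all $i$. A bijection that matches two bases of strings intertwines $A$ and $\Psi$. It intertwines $\Delta$ by Lemma \ref{lem:Delta}(iv).

(ii) Let the bijection $S$ intertwine $\Delta,\Psi,\Gamma$. Since $\Gamma,\Gamma'$ have degree $1$, the map $S_0$ intertwines $\Gamma$. So it intertwines $A$ and $A^*=B_{\theta^*}+\Gamma$, and it is an isomorphism. The converse holds because the three maps are defined in terms of $\Phi$ alone.
\end{proof}

\begin{cor}
The space $V$ is not the direct sum of two nonzero subspaces that are invariant under $\Delta,\Psi,\Gamma$.
\end{cor}
\begin{proof}
Let $S$ be an idempotent that commutes with the three maps. By the preceding proof, $S-S_0$ is a sum of maps of positive degree, and $S_0$ commutes with $A,A^*$. The first fact shows that $S_0$ is an idempotent, and the second then gives $S_0\in\{0,I\}$. So one of the idempotents $S$, $I-S$ is nilpotent, and hence zero.
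\end{proof}

\section{The maps $L$ and $\Psi$}\label{sec:L}

Next we relate $\Psi$ to the lowering map of $\Phi$. Part (i) of the following lemma is \cite[Lemma 11.8]{BC1} when $C=A^*$.

\begin{lemma}\label{lem:conj}
Let $\sigma$ be admissible, let $X$ have degree $1$, and assume that $C=\sum_j\sigma_jF_j+X$ is $A$-tridiagonal.
\begin{enumerate}
\item[\rm(i)] $\Delta^{-1}C\Delta=\sum_j\sigma_jF_j+X^\sharp$, where
$X^\sharp=X+(\theta_0-\theta_d)\sum_{j=1}^d(\sigma_{j-1}-\sigma_j)\Psi F_j$.
\item[\rm(ii)] For $2\leq j\leq d$, the map $[X,\Psi]$ acts on $U_j$ as
\[
\bigl((\sigma_j-\sigma_{j-2})(\theta_0-\theta_{d-1})-(\sigma_j-\sigma_{j-1})(\theta_0-\theta_d)\vartheta_2\bigr)\Psi_2.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
By (\ref{eq:flag1}) and (\ref{eq:flag2}) we have $CU_j^\dn\subseteq U_{j-1}^\dn+U_j^\dn$. So $\Delta^{-1}C\Delta=Y_0+Y_1$, where $Y_h$ has degree $h$. Put $\Delta_h=\eta_h(\theta_0)\Psi_h$. Comparing the components of degree $0,1,2$ in $C\Delta=\Delta(Y_0+Y_1)$, we find that on $U_j$,
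\[
\sigma_jI=Y_0,\qquad X+\sigma_{j-1}\Delta_1=Y_1+\sigma_j\Delta_1,\qquad
X\Delta_1+\sigma_{j-2}\Delta_2=\Delta_1Y_1+\sigma_j\Delta_2.
\]
The first two equations give (i). Eliminating $Y_1$ from the third gives
\[
[X,\Delta_1]=(\sigma_j-\sigma_{j-2})\Delta_2-(\sigma_j-\sigma_{j-1})\Delta_1^2.
\]
Divide by $\theta_0-\theta_d$ and use $\Psi^2=\vartheta_2\Psi_2$. This last equation is (\ref{eq:power}) if $\Phi$ is not exceptional, and otherwise both of its sides are zero.
\end{proof}

\begin{thm}
For every TD system, $L\Psi-\Psi L$ vanishes on $U_0+U_1$. For $2\leq j\leq d$ it acts on $U_j$ as
\[
\bigl((\theta_j^*-\theta_{j-2}^*)(\theta_0-\theta_{d-1})-(\theta_j^*-\theta_{j-1}^*)(\theta_0+\theta_1-\theta_{d-1}-\theta_d)\bigr)\Psi_2.
\]
\end{thm}
\begin{proof}
The commutator has degree $2$. Apply Lemma \ref{lem:conj}(ii) to $C=A^*$.
\end{proof}

Outside the exceptional case we can say more. Assume for the rest of this section that $\Phi$ is not exceptional. For admissible $\sigma$ put
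\[
g_j(\sigma)=\frac{(\sigma_j-\sigma_0)(\theta_{j-1}-\theta_d)}{\vartheta_j}\quad(1\leq j\leq d),\qquad
C_\sigma=\sum_{j=0}^d\sigma_jF_j+\sum_{j=1}^dg_j(\sigma)\Psi F_j.
\]
Note that $C_\sigma$ agrees with $B_\sigma$ on each string with endpoint $0$.

\begin{lemma}\label{lem:C}
The map $C_\sigma$ is $A$-tridiagonal.
\end{lemma}
\begin{proof}
The map $N=B_\sigma-C_\sigma$ has degree $1$. Let $2\leq j\leq d$. The commutator of $\sum_kg_k(\sigma)\Psi F_k$ with $\Psi$ acts on $U_j$ as $(g_{j-1}(\sigma)-g_j(\sigma))\Psi^2$. By this, (\ref{eq:power}), and Lemma \ref{lem:conj}(ii) applied to $B_\sigma$, the map $[N,\Psi]$ acts on $U_j$ as a scalar multiple of $\Psi^2$. On a string with endpoint $0$ we have $N=0$ and $\Psi^2v_j\neq0$, so the scalar is zero. Thus $N$ commutes with $\Psi$, and hence with $\Delta$ by (\ref{eq:BC}). By Lemma \ref{lem:Z} the map $N$ is $A$-tridiagonal. So is $B_\sigma$, and the result follows.
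\end{proof}

\begin{thm}\label{thm:Xi}
Assume that $\Phi$ is not exceptional, and put $\Xi=A^*-C_{\theta^*}$. Then $\Xi\in\Z_1$, so $\Xi$ commutes with $\Delta$ and $\Psi$. For $1\leq j\leq d$,
\[
L=\Xi+g_j(\theta^*)\Psi\qquad\text{on }U_j.
\]
\end{thm}
\begin{proof}
The displayed equation restates the definition of $\Xi$. The map $\Xi$ has degree $1$, and it is $A$-tridiagonal by Lemma \ref{lem:C}. Now use Lemma \ref{lem:Z}.
\end{proof}

For a Leonard system $\Xi$ is a multiple of $\Psi$, and Theorem \ref{thm:Xi} reduces to Terwilliger's formula for $\varphi_k$ in Lemma \ref{lem:LS}.

\section{Changing the dual eigenvalues}\label{sec:deform}

In this section $d\geq3$ and $\Phi$ is not exceptional. We have written $A^*=C_{\theta^*}+\Xi$. We will obtain new TD pairs by changing the first summand and keeping the second.

A recurrent sequence $\{f_j\}$ with at least three terms extends uniquely to a recurrent sequence indexed by all integers, and we always use this extension. The scalars
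\[
\gamma=f_{j-1}-\beta f_j+f_{j+1},\qquad\varrho=f_{j-1}^2-\beta f_{j-1}f_j+f_j^2-\gamma(f_{j-1}+f_j)
\]
do not depend on $j$, as one sees by subtracting consecutive values. We call $\gamma,\varrho$ the {\it invariants} of the sequence.

\begin{lemma}\label{lem:grec}
For admissible $\sigma$, the sequence $\{g_j(\sigma)\}_{j=1}^d$ is recurrent.
\end{lemma}
\begin{proof}
We solve (\ref{eq:rec}) in each of three cases, writing $\alpha_k$ for the coefficients of $\{\theta_j\}$ and $\alpha_k^*$ for those of $\sigma$. The values of $\vartheta_j$ are from \cite[Lemma 13.2]{BC1}.

Let $\beta=q+q^{-1}\neq\pm2$, with $q$ in an extension of $\K$. The solutions of (\ref{eq:rec}) are $\alpha_1+\alpha_2q^j+\alpha_3q^{-j}$, and $\vartheta_j=\frac{(1-q^j)(1-q^{d-j+1})}{(1-q)(1-q^d)}$. So
\begin{equation}\label{eq:gq}
g_j(\sigma)=(1-q)(1-q^d)(\alpha_3^*q^{-j}-\alpha_2^*)(\alpha_2q^{j-1}-\alpha_3q^{-d}),
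\end{equation}
which is a linear combination of $1,q^j,q^{-j}$.

Let $\beta=2$ and ${\rm Char}(\K)\neq2$. The solutions are $\alpha_1+\alpha_2j+\alpha_3j^2$, and $\vartheta_j=j(d-j+1)/d$. So $g_j(\sigma)=-d(\alpha_2^*+\alpha_3^*j)(\alpha_2+\alpha_3(d+j-1))$, which has degree at most two in $j$.

Let $\beta=-2$, ${\rm Char}(\K)\neq2$, and $d$ be even. The solutions are $\alpha_1+(-1)^j(\alpha_2+\alpha_3j)$. For even $j$ we have $\vartheta_j=j/d$ and $g_j(\sigma)=-d\alpha_3^*(2\alpha_2+\alpha_3(d+j-1))$. For odd $j$ we have $\vartheta_j=(d-j+1)/d$ and $g_j(\sigma)=d\alpha_3(2\alpha_2^*+\alpha_3^*j)$. So $g_{j+2}(\sigma)-g_j(\sigma)=-2d\alpha_3\alpha_3^*(-1)^j$, which gives (\ref{eq:rec}).
\end{proof}

Abbreviate $b=\beta+1$ and $p_j(\sigma)=(\theta_j-\theta_{j-1})(\sigma_j-\sigma_{j-1})$. For $X\in\End(V)$ put
\[
T(X)=X^3R-bX^2RX+bXRX^2-RX^3.
\]
For a TD pair and $X=L$, relation (\ref{eq:cubic}) below is known; see \cite[Section 12]{ITT} and \cite[Section 9]{TerRL}. We need it without irreducibility, together with a converse.

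\begin{lemma}\label{lem:cubic}
Let $\sigma$ be admissible and let $X$ have degree $1$. Then $C=\sum_j\sigma_jF_j+X$ is diagonalizable, and its eigenspaces $W_j$ for $\sigma_j$ satisfy $W_0+\cdots+W_j=U_0+\cdots+U_j$. If $AW_j\subseteq W_{j-1}+W_j+W_{j+1}$ for all $j$, then
\begin{equation}\label{eq:cubic}
T(X)=b\bigl(p_j(\sigma)-p_{j-1}(\sigma)\bigr)X^2\quad\text{on }U_j\qquad\qquad(2\leq j\leq d).
\end{equation}
The converse holds provided that $\sigma_{d+1}\neq\sigma_0$.
\end{lemma}
\begin{proof}
The first assertion holds because $C$ is block triangular with distinct scalar diagonal blocks. It implies $AW_s\subseteq W_0+\cdots+W_{s+1}$. Let $\gamma,\varrho$ be the invariants of $\sigma$, and put
\[
H=C^3A-bC^2AC+bCAC^2-AC^3-\gamma[C^2,A]-\varrho[C,A].
\]
The block of $H$ from $W_s$ to $W_r$ is the corresponding block of $A$ multiplied by $(\sigma_r-\sigma_s)P(\sigma_r,\sigma_s)$, where $P(x,y)=x^2-\beta xy+y^2-\gamma(x+y)-\varrho$. By the definition of the invariants,
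\[
P(\sigma_r,\sigma_s)=(\sigma_r-\sigma_{s-1})(\sigma_r-\sigma_{s+1})=(\sigma_s-\sigma_{r-1})(\sigma_s-\sigma_{r+1}).
\]
So the multiplier vanishes for $|r-s|\leq1$. For $r\leq s-2$ it is nonzero, except when $(r,s)=(0,d)$ and $\sigma_{d+1}=\sigma_0$. It therefore suffices to show that $H=0$ is equivalent to (\ref{eq:cubic}).

By the above, $HW_s\subseteq W_0+\cdots+W_{s-2}$. So $H$ has no component of degree less than $2$. From its form, it has none of degree more than $3$. For $j\geq3$, its component of degree $3$ acts on $U_j$ as $(\theta_j-b\theta_{j-1}+b\theta_{j-2}-\theta_{j-3})X^3=0$. For $j\geq2$, its component of degree $2$ acts on $U_j$ as $T(X)+\lambda X^2$, where
\begin{align*}
\lambda={}&(\theta_j-\theta_{j-2})(\sigma_j+\sigma_{j-1}+\sigma_{j-2}-\gamma)\\
&-b\bigl((\theta_j-\theta_{j-1})\sigma_j+(\theta_{j-1}-\theta_{j-2})\sigma_{j-2}\bigr).
\end{align*}
Since $\sigma_j+\sigma_{j-1}+\sigma_{j-2}-\gamma=b\sigma_{j-1}$, we get $\lambda=b(p_{j-1}(\sigma)-p_j(\sigma))$.
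\end{proof}

Put $\varepsilon_j=(\theta_j-\theta_{d-j})/(\theta_0-\theta_d)$. Since $\{\theta_j\}$ and $\{\theta_{d-j}\}$ have the same invariants,
\begin{equation}\label{eq:eps}
\varepsilon_j+\varepsilon_{j-2}=\beta\varepsilon_{j-1}\qquad\qquad(2\leq j\leq d).
\end{equation}
Lemma \ref{lem:comm} with $h=0$ and induction on $m$ give, for $0\leq k\leq d$,
\begin{equation}\label{eq:move}
\Psi^mR=R\Psi^m+(\varepsilon_k+\cdots+\varepsilon_{k-m+1})\Psi^{m-1}\quad\text{on }U_k\qquad(1\leq m\leq k+1).
\end{equation}
The point of the next lemma is that its right-hand side depends on $\sigma$ and $c$ only through $\gamma,\varrho$.

\begin{lemma}\label{lem:key}
Let $\sigma$ be admissible and $c\in\K$. Let $\gamma,\varrho$ be the invariants of the sequence $f_j=g_j(\sigma)+c$. Let $Y\in\Z_1$ and $X=Y+\sum_jf_j\Psi F_j$. Then for $2\leq j\leq d$ the following holds on $U_j$:
\begin{equation}\label{eq:key}
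\begin{split}
T(X)-b\bigl(p_j(\sigma)-p_{j-1}(\sigma)\bigr)X^2={}&T(Y)+\gamma[Y^2,R]\Psi-\varrho[Y,R]\Psi^2\\
&-\gamma(\varepsilon_{j-1}+\varepsilon_{j-2})Y^2+\varrho\,\varepsilon_{j-2}Y\Psi.
\end{split}
\end{equation}
\end{lemma}
\begin{proof}
The maps $\ell_k=Y+f_k\Psi$ commute with each other. On $U_j$ we have $X^2=\ell_{j-1}\ell_j$ and
\[
T(X)=\ell_{j-1}\ell_j\ell_{j+1}R-b\,\ell_{j-1}\ell_jR\,\ell_j+b\,\ell_{j-1}R\,\ell_{j-1}\ell_j-R\,\ell_{j-2}\ell_{j-1}\ell_j.
\]
Write $s=f_{j-1}$ and $t=f_j$. Then $f_{j+1}=\beta t-s+\gamma$ and $f_{j-2}=\beta s-t+\gamma$, so
\begin{align*}
\ell_{j-1}\ell_j\ell_{j+1}&=Y^3+(bt+\gamma)Y^2\Psi+(bt^2-\varrho)Y\Psi^2+stf_{j+1}\Psi^3,\\
\ell_{j-2}\ell_{j-1}\ell_j&=Y^3+(bs+\gamma)Y^2\Psi+(bs^2-\varrho)Y\Psi^2+stf_{j-2}\Psi^3.
\end{align*}
Expand $T(X)$ and use (\ref{eq:move}) to move every $\Psi$ to the right of $R$. The terms that still contain $R$ add up to
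\[
T(Y)+\gamma[Y^2,R]\Psi-\varrho[Y,R]\Psi^2,
\]
since the coefficient of $R\Psi^3$ is $st(f_{j+1}-bt+bs-f_{j-2})=0$. In view of (\ref{eq:eps}), the other terms add up to
\begin{equation}\label{eq:rest}
\begin{split}
&(bt+\gamma)\varepsilon_jY^2+(bt^2-\varrho)(\varepsilon_j+\varepsilon_{j-1})Y\Psi+bstf_{j+1}\varepsilon_{j-1}\Psi^2\\
&\qquad-b\bigl((s+t)\varepsilon_{j-1}Y+st(\varepsilon_{j-1}+\varepsilon_{j-2})\Psi\bigr)\ell_j+bs\,\varepsilon_{j-2}\ell_{j-1}\ell_j.
\end{split}
\end{equation}
Put $\mu=t(\varepsilon_j-\varepsilon_{j-1})-s(\varepsilon_{j-1}-\varepsilon_{j-2})+\gamma\varepsilon_{j-1}$. By (\ref{eq:eps}) and the definition of $\varrho$,
\[
(s+t)\mu=t^2\varepsilon_j-2st\,\varepsilon_{j-1}+s^2\varepsilon_{j-2}-\varrho\,\varepsilon_{j-1}.
\]
Using this and (\ref{eq:eps}), the coefficients of $Y^2$, $Y\Psi$, $\Psi^2$ in (\ref{eq:rest}) are respectively
\[
b\mu-\gamma(\varepsilon_{j-1}+\varepsilon_{j-2}),\qquad\quad b(s+t)\mu+\varrho\,\varepsilon_{j-2},\qquad\quad bst\mu.
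\]
Hence $T(X)-b\mu X^2$ agrees on $U_j$ with the right-hand side of (\ref{eq:key}).

It remains to show that $b\mu=b(p_j(\sigma)-p_{j-1}(\sigma))$. The scalar $\mu$ does not depend on $Y$. Adding a constant $c'$ to the $f_k$ adds $(2-\beta)c'$ to $\gamma$, so by (\ref{eq:eps}) $\mu$ does not depend on $c$ either. We may therefore take $Y=0$ and $c=0$. Then $T(X)=b\mu X^2$ on $U_j$. On a string with endpoint $0$, the map $X$ agrees with $B_\sigma-\sum_k\sigma_kF_k$, which satisfies (\ref{eq:cubic}) by Lemmas \ref{lem:B} and \ref{lem:cubic}. On that string $X^2v_j\neq0$, and the desired equation follows.
\end{proof}

\begin{thm}\label{thm:deform}
Assume that $d\geq3$ and $\Phi$ is not exceptional. Let $\sigma$ be admissible with $\sigma_{d+1}\neq\sigma_0$, and let $c\in\K$. Assume that the sequence $f_j=g_j(\sigma)+c$ has the same invariants as $\{g_j(\theta^*)\}$. Put
\[
C=C_\sigma+\Xi+c\Psi.
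\]
Then $A,C$ satisfy conditions {\rm(i)--(iii)} of Definition \ref{def:tdp}, with eigenvalues ordered as $\{\theta_j\}$ and $\{\sigma_j\}$. They form a TD pair if and only if for $0\leq i<d/2$ both
\begin{equation}\label{eq:crit}
\prod_{j=i+1}^{d-i}(\Xi+f_j\Psi),\qquad
\prod_{j=i+1}^{d-i}\Bigl(\Xi+\bigl(f_j+(\sigma_{j-1}-\sigma_j)(\theta_0-\theta_d)\bigr)\Psi\Bigr)
\end{equation}
are injective on $U_{d-i}$. In that case the new TD system has the same split decompositions and the same $\Delta,\Psi$ as $\Phi$.
\end{thm}
\begin{proof}
We have $C=\sum_j\sigma_jF_j+X$ with $X=\Xi+\sum_jf_j\Psi F_j$. The map $C$ is $A$-tridiagonal by Lemma \ref{lem:C} and since $\Xi,\Psi\in\Z_1$. By Lemma \ref{lem:cubic} applied to $A^*$, the map $L$ satisfies (\ref{eq:cubic}) for the sequence $\theta^*$. So by Theorem \ref{thm:Xi} and Lemma \ref{lem:key}, the right-hand side of (\ref{eq:key}) vanishes on $U_j$ when $Y=\Xi$ and $\gamma,\varrho$ are the invariants of $\{g_j(\theta^*)\}$. These are also the invariants of $\{f_j\}$. Using Lemma \ref{lem:key} again, $X$ satisfies (\ref{eq:cubic}) for $\sigma$. Now Lemma \ref{lem:cubic} gives the first assertion. Let $W_j$ be as in that lemma.

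On $U_{d-i}$ the maps (\ref{eq:crit}) equal $X^{d-2i}$ and $(X^\sharp)^{d-2i}$, with $X^\sharp$ from Lemma \ref{lem:conj}. Suppose that $A,C$ is a TD pair. Since $W_0+\cdots+W_j=V_0^*+\cdots+V_j^*$, it has the same split decompositions as $\Phi$, and hence the same $\Delta,\Psi$. Its lowering maps for these two decompositions are $X$ and $\Delta X^\sharp\Delta^{-1}$. So the maps (\ref{eq:crit}) are injective on $U_{d-i}$ by Lemma \ref{lem:inj}.

Conversely, assume this injectivity. Then $X^{m-k}$ and $(X^\sharp)^{m-k}$ are injective on $U_m$ whenever $0\leq k\leq m\leq d$ and $k+m\geq d$. Let $W$ be a minimal nonzero subspace invariant under $A,C$. We must show $W=V$. By minimality and tridiagonality, the indices $j$ with $W\cap V_j\neq0$ form an interval, and so do those with $W\cap W_j\neq0$. Moreover $A,C$ act on $W$ as a TD pair, of some diameter $e\geq0$. So the two intervals have the form $[t,t+e]$ and $[r,r+e]$. Put $t'=d-t-e$. By (\ref{eq:flag2}),
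\begin{equation}\label{eq:W}
W\subseteq U_t+\cdots+U_d,\qquad\qquad W\subseteq U_{t'}^\dn+\cdots+U_d^\dn.
\end{equation}
Since $0\neq W\cap W_r\subseteq U_0+\cdots+U_r$, lines (\ref{eq:flag1}) and (\ref{eq:W}) give $t\leq r$ and $t'\leq r$.

Put $m=r+e$ and pick $0\neq w\in W\cap W_m$. From $Cw=\sigma_mw$ we get $(\sigma_m-\sigma_k)F_kw=XF_{k+1}w$ for $0\leq k<m$. So $F_mw\neq0$, and $F_kw$ is a nonzero scalar times $X^{m-k}F_mw$. If $t+m>d$, then $t\geq1$ and $F_{t-1}w\neq0$, contrary to (\ref{eq:W}). Hence $t+m\leq d$, that is, $r\leq t'$. The same argument applied to $\Delta^{-1}w$ and $X^\sharp$ gives $t'+m\leq d$, that is, $r\leq t$. Therefore $t=t'=r$.

It follows that the $k$th terms of the two split decompositions of $W$ lie in $U_{r+k}$ and $U_{r+k}^\dn$, respectively. So $W$ is invariant under all $F_j$ and $F_j^\dn$. Hence it is invariant under $\Delta$, and under $\Psi$ by Lemma \ref{lem:Delta}(ii). It is then invariant under $A^*=C-C_\sigma-c\Psi+C_{\theta^*}$. Thus $W=V$.
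\end{proof}

We finish by writing out the case $\beta\neq\pm2$, which includes the $q$-Racah type.

\begin{cor}\label{cor:family}
Let $d\geq3$. Assume that
\[
\theta_j=\alpha_1+\alpha_2q^j+\alpha_3q^{-j},\qquad\qquad\theta_j^*=\alpha_1^*+\alpha_2^*q^j+\alpha_3^*q^{-j},
\]
with all parameters in $\K$, $q\neq0,\pm1$, and $q^{d+1}\neq1$. Put $G=\sum_jq^jF_j$ and $\psi=(1-q)(1-q^d)\Psi$. For $0\neq u\in\K$ put
\[
A_u^*=A^*+(u-1)\alpha_2^*(I-\alpha_2q^{-1}\psi)G+(u^{-1}-1)\alpha_3^*(I-\alpha_3q^{-d}\psi)G^{-1}.
\]
For all but finitely many $u$, the maps $A,A_u^*$ form a TD pair with the same $\Delta,\Psi$ as $\Phi$, and with dual eigenvalues $\sigma_j=\alpha_1^*+u\alpha_2^*q^j+u^{-1}\alpha_3^*q^{-j}$.
\end{cor}
\begin{proof}
Put
\[
f_j=(1-q)(1-q^d)\bigl(\alpha_2\alpha_3^*q^{-1}+\alpha_3\alpha_2^*q^{-d}-u\alpha_2\alpha_2^*q^{j-1}-u^{-1}\alpha_3\alpha_3^*q^{-d-j}\bigr).
\]
By (\ref{eq:gq}), the difference $c=f_j-g_j(\sigma)$ does not depend on $j$, and $f_j=g_j(\theta^*)$ when $u=1$. A sequence $c_1+c_2q^j+c_3q^{-j}$ has invariants
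\[
\gamma=(2-\beta)c_1,\qquad\qquad\varrho=(\beta-2)c_1^2+(4-\beta^2)c_2c_3.
\]
So the invariants of $\{f_j\}$ do not depend on $u$. The map $C$ of Theorem \ref{thm:deform} is $A_u^*$. Since
\[
(q-q^d)(\sigma_{d+1}-\sigma_0)=(1-q^{d+1})(\sigma_d-\sigma_1),
\]
we have $\sigma_{d+1}\neq\sigma_0$ whenever $\sigma_0,\ldots,\sigma_d$ are distinct. The differences $\sigma_j-\sigma_k$ $(0\leq j<k\leq d)$ and the determinants of the maps $U_{d-i}\to U_i$ in (\ref{eq:crit}) are Laurent polynomials in $u$. They are nonzero at $u=1$, where $C=A^*$. So they have only finitely many zeros, and Theorem \ref{thm:deform} applies to every other $u$.
\end{proof}

\section{Comments}

When $\alpha_1=\alpha_2=\alpha_1^*=\alpha_3^*=0$, the term $\psi$ drops out of Corollary \ref{cor:family}, and $u^{-1}A_u^*$ is the linear perturbation studied by Karan \cite{Karan}. In that case, for $\K$ algebraically closed and $q$ not a root of unity, he identified the excluded values of the parameter by means of the Drinfel'd polynomial.

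Unlike our two main results, Theorem \ref{thm:deform} does not cover every TD system. We leave the following questions open.

\begin{prob}
Extend Theorem \ref{thm:deform} to the exceptional case and to the case $\sigma_{d+1}=\sigma_0$.
\end{prob}

\begin{prob}
Describe the excluded values of $u$ in Corollary \ref{cor:family} in terms of the Drinfel'd polynomial, for all types.
\end{prob}

\begin{prob}
Find the dimension and the defining relations of the commutative algebra generated by $\Delta,\Psi,\Gamma$.
\end{prob}

\end{document}
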